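\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\def\PG{\mathrm{PG}}
\def\B{\mathcal{B}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}

\title{A $q^{m-1}$-divisible set of $\delta\theta_m$ points in $\PG(n,q)$,\\ with $\delta\leq q^{m/3}/2$, is a union of linear sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=p^t$, $p$ prime, and $\theta_m=(q^m-1)/(q-1)$. We prove that a $q^{m-1}$-divisible set of $\delta\theta_m$ points in $\PG(n,q)$ is a disjoint union of scattered linear sets whenever $\delta\leq q^{m/3}/2$, in every characteristic and every dimension. As a corollary, we classify the $\{\delta\theta_m,\delta\theta_{m-1};n,q\}$-minihypers for all $m\geq 3$ and $\delta\leq q-q/p$, where we also assume $\delta\leq q-\sqrt q$ if $m=3$ and $q$ is prime. We also show that a partial spread of $(m-1)$-spaces, $m\geq 3$, of deficiency at most $q/2$ extends to a spread.
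\end{abstract}

\section{Introduction}

Throughout, $q=p^t$ with $p$ prime, $V$ is the vector space underlying $\PG(n,q)$, and $\theta_k=(q^k-1)/(q-1)$. For a subfield $\F_{q_0}$ of $\F_q$ and an $\F_{q_0}$-subspace $U$ of $V$, the set
$$\B(U)=\{\langle u\rangle_{\F_q}: u\in U\setminus\{0\}\}$$
is an {\em $\F_{q_0}$-linear set}. Both $U$ and $\B(U)$ are called {\em scattered} if $U\cap\lambda U=\{0\}$ for all $\lambda\in\F_q\setminus\F_{q_0}$ (see \cite{BL}). We allow $q_0=q$, so subspaces of $\PG(n,q)$ are scattered linear sets. So are subgeometries.

A point set $H$ is {\em $\Delta$-divisible} if $\Delta$ divides $|H\setminus\pi|$ for every hyperplane $\pi$. A {\em $\{\delta\theta_m,\delta\theta_{m-1};n,q\}$-minihyper} is a set of $\delta\theta_m$ points of $\PG(n,q)$ that meets every hyperplane in at least $\delta\theta_{m-1}$ points. In this paper, minihypers have no multiple points. For $\delta<q$ and $m\leq n$, their complements correspond to the codes of dimension $n+1$ and minimum distance $q^n-\delta q^{m-1}$ that meet the Griesmer bound \cite{hamada}. The points left uncovered by a partial spread of $(m-1)$-spaces give examples of both notions.

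The {\em linearity conjecture} \cite{sz08} asserts that small minimal blocking sets are linear. Sziklai and Van de Voorde \cite{SV} proved it, in large characteristic, for blocking sets of $\PG(n,p^t)$ that span a $(t-1)$-space. A recent preprint of Sziklai \cite{sz26} proves the planar conjecture for blocking sets of exponent $e$ with $p^e\neq 3,4$. One of the main uses of such results has been to attack the following problem.
\begin{itemize}
\item[(M)] Determine the $\{\delta\theta_m,\delta\theta_{m-1};n,q\}$-minihypers and, more generally, the $q^{m-1}$-divisible sets of $\delta\theta_m$ points.
\end{itemize}
The strongest earlier answers for minihypers that we know of cover these cases.
\begin{itemize}
\item $\delta<\epsilon$, where $q+\epsilon$ is the size of the smallest non-trivial blocking set of $\PG(2,q)$. Only subspaces occur (see \cite{GS1}; for divisible sets, see \cite{kurz}). If $q$ is a square, then $\epsilon=\sqrt q+1$.
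\item $q>16$ is a square and $\delta<q^{5/8}/\sqrt2+1$. Baer subgeometries occur as well (see \cite{GS2}).
\item $q=q_0^3$, $p\geq 7$, $q_0\geq 11$ and $\delta\leq 2q_0^2-4q_0$. Projected subgeometries over $\F_{q_0}$ occur as well (see \cite{FS}).
\end{itemize}
These results depend on a classification of planar blocking sets, and their ranges do not grow with $m$. We prove a linearity theorem that needs no such classification and handles all subfields at once.

\begin{mtheorem}
Let $\Delta$ be a power of $p$, let $N=q\Delta$, and let $H$ be a $\Delta$-divisible set of $\delta(N-1)/(q-1)$ points in $\PG(n,q)$, where $\delta$ is a positive integer. Suppose that $\delta=1$ or
\begin{equation}\label{bound}
\delta\leq N^{1/3}-\max\{N^{1/3}/p,\ N^{1/6}\}.
\end{equation}
Then $H$ is, in exactly one way, a disjoint union of scattered linear sets $\B(U_1),\ldots,\B(U_k)$ with $|U_i|=N$. If $U_i$ is scattered over $\F_{q_i}$, then $\delta=\sum_i(q-1)/(q_i-1)$.
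\end{mtheorem}

The hypothesis on $\delta$ holds whenever $\delta\leq N^{1/3}/2$. The converse of the theorem holds for all $\delta$ (Lemma \ref{converse}). Taking $N=q^m$, we solve (M) for minihypers with $m\geq 3$ in the range $\delta\leq q-q/p$, apart from the values $\delta>q-\sqrt q$ when $m=3$ and $q$ is prime (Corollary \ref{minihypers}). We also obtain an extension theorem for partial spreads (Corollary \ref{spreads}).

The exponent $1/3$ cannot be replaced by a number larger than $3/8$. Indeed, the half-spin variety in $\PG(15,q)$ has $(q^3+1)\theta_8$ points, and its hyperplane complements have $q^{10}$ or $q^{10}+q^7$ points (see \cite{BVM,CK}). It contains no $7$-space, so for $q$ prime it violates the conclusion of the theorem with $N=q^8$. We do not determine the best exponent. For $m=2$ our range is only of order $q^{2/3}$, and we do not settle the remaining cases of the linearity conjecture for blocking sets.

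The proof uses the Cayley graph of a point set, as introduced by Delsarte \cite{delsarte}. If $|V|=N^2$, this graph has the parameters of a net graph, and the theorems of Bruck \cite{bruck} and Metsch \cite{metsch} yield its large cliques for $\delta$ up to a constant times $N^{1/3}$. The idea of recovering the structure from large cliques is theirs. In higher dimension the graph need not be strongly regular. We show that divisibility alone makes it nearly so, by applying the familiar inequality $a(a-1)\geq0$ for integers $a$ (compare \cite{HKK}) to the whole Fourier transform. We then find one large clique and show that it is a subgroup.

\section{The intersections of a divisible set}

From now on, $\Delta$ is a power of $p$ and $N=q\Delta$. For a point set $H$, we write $D(H)$ for the set of non-zero vectors that represent points of $H$. For a character $\chi$ of $(V,+)$ and $X\subseteq V$, we put $\chi(X)=\sum_{x\in X}\chi(x)$.

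\subsection{The intersection with a hyperplane}

\begin{lemma}\label{characters}
Let $H$ be a set of $\delta(N-1)/(q-1)$ points. Then $H$ is $\Delta$-divisible if and only if $\chi(D(H))+\delta\in N\Z$ for all characters $\chi$.
\end{lemma}
\begin{proof}
Fix a non-trivial additive character $\psi$ of $\F_q$. Every character of $V$ is $\chi=\psi\circ f$ for a linear form $f$. Let $\pi$ be the set of points on which $f$ vanishes. A point of $H$ contributes $q-1$ to $\chi(D(H))$ if it lies in $\pi$, and $-1$ otherwise. Hence
\begin{equation}\label{charsum}
\chi(D(H))+\delta=(q-1)|H|-q|H\setminus\pi|+\delta=q\bigl(\delta\Delta-|H\setminus\pi|\bigr),
\end{equation}
and the statement follows.
\end{proof}

\begin{lemma}\label{converse}
Let $H$ be a disjoint union of linear sets $\B(U_i)$, where $|U_i|=N$ and $U_i$ is scattered over $\F_{q_i}$. Put $\delta=\sum_i(q-1)/(q_i-1)$. Then $H$ is a $\Delta$-divisible set of $\delta(N-1)/(q-1)$ points. If $N=q^m$, it is a $\{\delta\theta_m,\delta\theta_{m-1};n,q\}$-minihyper.
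\end{lemma}
\begin{proof}
The sets $\lambda U_i$, $\lambda\in\F_q^*$, form $\delta$ subgroups of order $N$ whose non-zero elements partition $D(H)$. This gives $|H|$. A character sums to $0$ or $N$ on each of these subgroups, so $\chi(D(H))+\delta$ is a non-negative multiple of $N$. By (\ref{charsum}), $|H\setminus\pi|$ is a multiple of $\Delta$ and is at most $\delta\Delta$, for every hyperplane $\pi$. Finally, $\theta_m-q^{m-1}=\theta_{m-1}$.
\end{proof}

The rest of this subsection is needed only for the corollaries. It shows that minihypers are divisible, starting from the following planar result.

\begin{theorem}{\rm (See \cite{HW,LS})}\label{planar}
Let $x\leq q-q/p$. A multiset of $x(q+1)$ points in $\PG(2,q)$ that meets every line in at least $x$ points is a sum of $x$ lines.
\end{theorem}

The extension to higher dimension is also known (see \cite{LV}). We include a short derivation in the form that we need.

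\begin{lemma}\label{integral}
Let $m\geq 2$, and give each hyperplane $\pi$ of $\PG(m,q)$ a rational weight $r_\pi\geq0$. Suppose that the total weight is an integer $x\leq q-q/p$, and that $K(A)=\sum_{\pi\ni A}r_\pi$ is an integer for every point $A$. Then all weights are integers.
\end{lemma}
\begin{proof}
If $m=2$, the multiset $K$ has $x(q+1)$ points, and $x+qr_\ell$ of them lie on the line $\ell$. By Theorem \ref{planar}, $K$ is a sum of $x$ lines, and $r_\ell$ is the number of times that $\ell$ occurs in this sum.

Let $m\geq 3$. As $\sum_AK(A)=x\theta_m<\theta_{m+1}$, there is a point $Z$ with $K(Z)=0$. No hyperplane of positive weight contains $Z$. Give each line $\ell$ the weight $r_\ell=\sum_{\pi\supset\ell}r_\pi$. In every plane through $Z$, these weights satisfy the hypothesis for $m=2$, so all $r_\ell$ are integers. Therefore the hyperplanes through any point $A$ satisfy the hypothesis in the quotient space at $A$, with total weight $K(A)\leq x$. The lemma follows by induction.
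\end{proof}

By the theorem of Bose and Burton \cite{BB}, a set of fewer than $\theta_{m+1}$ points is disjoint from some subspace of codimension $m$. In the next lemma, we may assume that $n\geq m$ by embedding $\PG(n,q)$ in a larger space.

\begin{lemma}\label{projection}
Let $H$ be a $\{\delta\theta_m,\delta\theta_{m-1};n,q\}$-minihyper with $m\geq 2$ and $\delta\leq q-q/p$.
\begin{itemize}
\item[(i)] If $Y$ is a subspace of codimension $m+1$ disjoint from $H$, then the projection of $H$ from $Y$, counted with multiplicities, is a sum of $\delta$ hyperplanes of $\PG(m,q)$.
\item[(ii)] $H$ is $q^{m-1}$-divisible.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $K$ be the projected multiset. For a hyperplane $\pi$ of $\PG(m,q)$, put $r_\pi=(K(\pi)-\delta\theta_{m-1})/q^{m-1}\geq 0$. For every point $A$, double counting gives $\sum_{\pi\ni A}K(\pi)=q^{m-1}K(A)+\delta\theta_m\theta_{m-1}$, that is, $\sum_{\pi\ni A}r_\pi=K(A)$. Summing over $A$ gives $\sum_\pi r_\pi=\delta$. By Lemma \ref{integral}, the $r_\pi$ are integers.

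(ii) Since $|H|<\theta_{m+1}$, every hyperplane $\pi$ contains a subspace $Y$ as in (i). Each of the $\delta$ hyperplanes in the projection has $0$ or $q^{m-1}$ points outside the image of $\pi$.
\end{proof}

\subsection{The intersection with a translate}

Our induction removes subgroups that need not be closed under scalar multiplication. We therefore work with the following hypothesis.
\begin{itemize}
\item[] $D=-D$ is a subset of $V\setminus\{0\}$ of size $\delta(N-1)$, and $\chi(D)+\delta\in N\Z$ for all characters $\chi$. Moreover, $\delta=1$, or $\delta\geq2$ and (\ref{bound}) holds.
\end{itemize}
Put $\kappa=\delta(\delta-1)$. We call $x,y\in V$ {\em adjacent}, or {\em neighbours}, if $x-y\in D\cup\{0\}$. In particular, every vector is a neighbour of itself. A {\em clique} is a set of pairwise adjacent vectors. Translations preserve adjacency.

\begin{lemma}\label{neighbours}
\begin{itemize}
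\item[(i)] Two non-adjacent vectors have at most $\kappa$ common neighbours.
\item[(ii)] Two distinct adjacent vectors have at least $N-\delta^2-\delta+2$ and at most $N+\delta^2-3\delta+2$ common neighbours.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w$ be the function on $V$ that equals $\delta$ at $0$, equals $1$ on $D$ and vanishes elsewhere. Its Fourier transform is $\widehat w(\chi)=\chi(D)+\delta=Na_\chi$, with $a_\chi\in\Z$. Consider
$$\rho(x)=\sum_{y\in V}w(y)w(x-y)-Nw(x).$$
We have $\widehat\rho(\chi)=N^2a_\chi(a_\chi-1)\geq 0$ for all $\chi$. By Fourier inversion,
$$|\rho(x)|\leq\rho(0)=\delta^2+\delta(N-1)-N\delta=\kappa\qquad\text{for all }x\in V.$$
For $x\neq0$, put $r(x)=|D\cap(D+x)|$. If $x\notin D$, then $\rho(x)=r(x)$, and this is the number of common neighbours of $0$ and $x$. If $x\in D$, then $\rho(x)=r(x)+2\delta-N$, and $0$ and $x$ have $r(x)+2$ common neighbours. Both statements follow.
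\end{proof}

For a non-empty set $X\subseteq V$ and $x\in X$, let $X_x$ be the set of neighbours of $x$ in $X$. Let $d(X)$ be the average of $|X_x|$ over $x\in X$, and put
$$f(X)=|X|-d(X),\qquad \Psi(X)=|X|-2f(X)=d(X)-f(X).$$
Thus $|X|f(X)$ is the number of ordered non-adjacent pairs in $X$.

\begin{lemma}\label{averaging}
Let $X\subseteq V$ be non-empty.
\begin{itemize}
\item[(i)] There is an $x\in X$ with $\Psi(X_x)\geq d(X)-2\kappa f(X)/d(X)$.
\item[(ii)] If $\Psi(X)>2\kappa$, then there is a clique of size at least $\Psi(X)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{neighbours}(i), a non-adjacent pair lies in at most $\kappa$ of the sets $X_x$. Hence $\sum_x|X_x|f(X_x)\leq\kappa|X|f(X)$. Also, $\sum_x|X_x|^2\geq|X|d(X)^2$. It follows that
$$\sum_{x\in X}|X_x|\Psi(X_x)\geq|X|\bigl(d(X)^2-2\kappa f(X)\bigr),$$
and we divide by $\sum_x|X_x|=|X|d(X)$.

(ii) We may assume that $\Psi(X)$ is maximal among all non-empty subsets of $V$. Note that $d(X)\geq\Psi(X)>2\kappa$. If $f(X)>0$, then (i) gives an $x$ with $\Psi(X_x)>d(X)-f(X)=\Psi(X)$, a contradiction. So $f(X)=0$, and $X$ is a clique of size $\Psi(X)$.
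\end{proof}

\begin{lemma}\label{clique}
If $\delta\geq2$, then there is a clique whose size $s$ satisfies
\begin{equation}\label{sizes}
s>N/p,\qquad s^2>5\delta^2N,\qquad s^3>4\delta N^2.
\end{equation}
\end{lemma}
\begin{proof}
Write $\delta=(1-\eta)N^{1/3}$. By (\ref{bound}), we have $\eta\geq1/p$ and $\eta\geq N^{-1/6}$, and also $N\geq(\delta+1)^3$.

For $x\in D$, let $Y_x$ be the set of common neighbours of $0$ and $x$. Then $x$ is non-adjacent to $|D|+1-|Y_x|$ elements of $D$. This number is at most $\delta|Y_x|$. Indeed, by Lemma \ref{neighbours}(ii),
$$(\delta+1)|Y_x|-|D|-1\geq N-(\delta^3+2\delta^2-2\delta-1)\geq0.$$
A non-adjacent pair in $Y_x$ is contained in $D$. It has $0$ as a common neighbour, so it lies in at most $\kappa-1$ of the sets $Y_x$. Therefore
$$\sum_{x\in D}|Y_x|f(Y_x)\leq(\kappa-1)\,\delta\sum_{x\in D}|Y_x|.$$
Choose $x$ with $f(Y_x)\leq\delta(\kappa-1)=\delta^3-\delta^2-\delta$. By Lemma \ref{neighbours}(ii), $d(Y_x)=|Y_x|-f(Y_x)>N-\delta^3$. Applying Lemma \ref{averaging}(i) to $Y_x$, we find a set $X$ with
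$$\Psi(X)>N-\delta^3-\frac{2\delta^5}{N-\delta^3}.$$
Now $N-\delta^3=\eta N\bigl(3(1-\eta)+\eta^2\bigr)$ and $\delta^5=(1-\eta)^5N^{5/3}\leq(1-\eta)^2\eta^2N^2$. So the fraction above is at most $\frac23\eta(1-\eta)N$, and
$$\Psi(X)>\eta N\left(\tfrac73(1-\eta)+\eta^2\right).$$
The last factor equals $1+(1-\eta)(\frac43-\eta)>1$, whence $\Psi(X)>\eta N\geq N/p$. Dropping the term $\eta^2$ instead, we obtain
$$\Psi(X)>\tfrac73\eta\delta N^{2/3}\geq\tfrac73\delta\sqrt N>2\kappa.$$
By Lemma \ref{averaging}(ii), there is a clique of size $s\geq\Psi(X)$. It satisfies the first two inequalities of (\ref{sizes}), and $s^3>12\eta^3\delta^3N^2$.

It remains to check that $\eta^3\delta^2\geq1/2$. If $\eta>1/2$, this follows from $\delta\geq2$. If $\eta\leq1/2$, then $\delta\geq N^{1/3}/2\geq1/(2\eta^2)$, and so $\eta^3\delta^2\geq1/(4\eta)\geq1/2$.
\end{proof}

\section{The proof of the main theorem}

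In the next two lemmas, $D$ satisfies the hypothesis of the previous subsection.

\begin{lemma}\label{subgroup}
The set $D\cup\{0\}$ contains a subgroup of order $N$.
\end{lemma}
\begin{proof}
If $\delta=1$, then $\kappa=0$. By Lemma \ref{neighbours}(i), any two neighbours of $0$ are adjacent, so $D\cup\{0\}$ itself is a subgroup.

Let $\delta\geq2$. By Lemma \ref{clique}, there is a maximal clique $C$ whose size $s$ satisfies (\ref{sizes}). After a translation, $0\in C$. Since $N\geq(\delta+1)^3\geq5\delta^2$, Lemma \ref{neighbours}(ii) shows that two distinct adjacent vectors have at most $6N/5$ common neighbours. In particular, $s\leq6N/5$.

Two distinct maximal cliques share at most $\kappa$ vectors. Indeed, their union contains a non-adjacent pair, and every shared vector is a common neighbour of this pair.

We claim that, for $x\in D$, fewer than $2N/s$ translates of $C$ contain both $0$ and $x$. Suppose that there are $j\geq1$ of them. They are maximal cliques inside the set of common neighbours of $0$ and $x$. The Cauchy--Schwarz inequality gives
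$$(js)^2\leq\tfrac65N\bigl(js+j(j-1)\kappa\bigr).$$
As $N\kappa<s^2/5$, this implies $js^2\leq\frac65Ns+\frac6{25}js^2$. Hence $j\leq\frac{30}{19}N/s$, which proves the claim.

Let $G=\{v\in V:C+v=C\}$. This is a subgroup, and $C$ is a union of cosets of $G$. Among the translates $C-c$, $c\in C$, exactly $j_0=s/|G|$ are distinct. Each of them contains $G$, and each has $s-1$ elements in $D$. By the claim, $j_0(s-1)\leq|D|\cdot2N/s$, so
$$|G|=\frac{s}{j_0}\geq\frac{s^2(s-1)}{2\delta N^2}\geq\frac{s^3}{4\delta N^2}>1.$$
Take a non-zero $x\in G$. All $j_0$ translates contain $0$ and $x$, so the claim now gives $j_0<2N/s$. Hence $|G|>s^2/(2N)>\kappa$. Two distinct maximal cliques cannot both contain $G$, so $j_0=1$ and $C=G$.

Finally, $s$ and $N$ are powers of $p$ with $N/p<s\leq6N/5$. Therefore $s=N$.
\end{proof}

\begin{lemma}\label{partition}
The set $D\cup\{0\}$ contains exactly $\delta$ subgroups of order $N$, and their non-zero elements partition $D$.
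\end{lemma}
\begin{proof}
Let $M_1$ be a subgroup as in Lemma \ref{subgroup}, and put $D'=D\setminus M_1$. Then $D'=-D'$, $|D'|=(\delta-1)(N-1)$, and
$$\chi(D')+\delta-1=\chi(D)+\delta-\chi(M_1)\in N\Z$$
for all $\chi$. So $D'$ is empty or satisfies the hypothesis with $\delta-1$. By induction, there are subgroups $M_1,\ldots,M_\delta$ of order $N$ whose non-zero elements partition $D$.

Let $M\subseteq D\cup\{0\}$ be any subgroup of order $N$, and choose $i$ with $|M\cap M_i|\geq N/\delta$. Suppose that there is an $x\in M\setminus M_i$. The coset $x+(M\cap M_i)$ is disjoint from $M_i$ and meets every other $M_j$ in at most one vector. Hence $N/\delta\leq\delta-1$, contradicting $N\geq\delta^2$. So $M=M_i$.
\end{proof}

\begin{mtheorem}
Let $H$ be a $\Delta$-divisible set of $\delta(N-1)/(q-1)$ points in $\PG(n,q)$, where $N=q\Delta$ is a power of $p$, and where $\delta=1$ or $\delta$ satisfies {\rm(\ref{bound})}. Then $H$ is, in exactly one way, a disjoint union of scattered linear sets $\B(U_1),\ldots,\B(U_k)$ with $|U_i|=N$. If $U_i$ is scattered over $\F_{q_i}$, then $\delta=\sum_i(q-1)/(q_i-1)$.
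\end{mtheorem}
\begin{proof}
By Lemma \ref{characters}, we may apply Lemma \ref{partition} to $D=D(H)$. As $D$ is closed under multiplication by $\F_q^*$, this group permutes the $\delta$ subgroups of order $N$ in $D\cup\{0\}$. Let $U_1,\ldots,U_k$ represent the orbits. Then $H$ is the disjoint union of the sets $\B(U_i)$.

The set $\{\lambda\in\F_q:\lambda U_i\subseteq U_i\}$ is closed under addition and multiplication, so it is a subfield $\F_{q_i}$. For $\lambda\notin\F_{q_i}$, the subgroup $\lambda U_i$ is another member of the partition, so $U_i\cap\lambda U_i=\{0\}$. Thus $U_i$ is scattered over $\F_{q_i}$, and its orbit has length $(q-1)/(q_i-1)$. This gives the formula for $\delta$.

If $\B(U)\subseteq H$ is any linear set with $|U|=N$, then $U$ is one of the $\delta$ subgroups. So $\B(U)$ is one of the $\B(U_i)$, and the decomposition is unique.
\end{proof}

Our first corollary is the classification of minihypers.

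\begin{corollary}\label{minihypers}
Let $m\geq3$ and $1\leq\delta\leq q-q/p$. If $m=3$ and $q$ is prime, assume also that $\delta\leq q-\sqrt q$. Then the $\{\delta\theta_m,\delta\theta_{m-1};n,q\}$-minihypers are exactly the disjoint unions of linear sets $\B(U_i)$, where $|U_i|=q^m$, $U_i$ is scattered over $\F_{q_i}$, and $\sum_i(q-1)/(q_i-1)=\delta$. The same holds for $m=2$ if $\delta\leq q^{2/3}-\max\{q^{2/3}/p,\ q^{1/3}\}$.
\end{corollary}
\begin{proof}
By Lemmas \ref{converse} and \ref{projection}(ii), it suffices to check (\ref{bound}) for $N=q^m$ and $\delta\geq2$. For $m=2$ it is assumed. For $m=3$ it reads $\delta\leq q-\max\{q/p,\sqrt q\}$, and $q/p\geq\sqrt q$ unless $q$ is prime. Let $m\geq4$. Then $\delta\leq(1-1/p)N^{1/3}$. Moreover $q\geq3$, so
$$N^{1/3}-N^{1/6}-(q-1)\geq q^{4/3}-q^{2/3}-q+1=(q^{1/3}-1)(q-q^{1/3}-1)>0.\qedhere$$
\end{proof}

The theorem also recognises the scattered linear blocking sets with respect to subspaces of codimension $k\geq3$ by their size and divisibility. The case $q_0=3$ is included.

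\begin{corollary}
Let $\F_{q_0}$ be a subfield of $\F_q$ with $q_0\geq3$, and let $k\geq3$. A $q_0q^{k-1}$-divisible set of $(q_0q^k-1)/(q_0-1)$ points in $\PG(n,q)$ is a scattered $\F_{q_0}$-linear set that meets every subspace of codimension $k$.
\end{corollary}
\begin{proof}
Here $N=q_0q^k$ and $\delta=(q-1)/(q_0-1)\leq N^{1/3}/2$, so the Main Theorem applies. Both $N$ and $q$ are powers of each $q_i$, hence so is $q_0$. The formula for $\delta$ then shows that there is only one linear set $\B(U_1)$, and that $q_1=q_0$. Since $|U_1|>q^k$, the space $U_1$ meets every subspace of codimension $k$ non-trivially.
\end{proof}

Finally, let $m$ divide $n+1$. A {\em partial spread} of $(m-1)$-spaces of {\em deficiency} $\delta$ is a set of $\theta_{n+1}/\theta_m-\delta$ pairwise disjoint $(m-1)$-spaces of $\PG(n,q)$. It is a {\em spread} if $\delta=0$. The points that it does not cover are its {\em holes}. The last step of the following proof is a standard argument of Cayley--Bacharach type (compare \cite{EGH}).

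\begin{corollary}\label{spreads}
Let $\mathcal S$ be a partial spread of $(m-1)$-spaces of deficiency $\delta$ in $\PG(n,q)$, where $m$ divides $n+1$.
\begin{itemize}
\item[(i)] If $\delta=1$, or if {\rm(\ref{bound})} holds with $N=q^m$, then the holes form a disjoint union of scattered linear sets $\B(U_i)$ with $|U_i|=q^m$. In particular, if $q$ is prime, then $\mathcal S$ extends to a spread.
\item[(ii)] If $m\geq3$ and $\delta\leq q/2$, then $\mathcal S$ extends to a spread.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Every subspace of dimension at least $m-1$ is $q^{m-1}$-divisible. So the set $H$ of the $\delta\theta_m$ holes is $q^{m-1}$-divisible, and the Main Theorem applies.

(ii) We may assume that no $(m-1)$-space can be added to $\mathcal S$, and we suppose that $\delta\geq1$. If $\delta\geq2$, then $\delta\leq q^{m/3}/2$ implies (\ref{bound}). So (i) applies, and all $q_i$ are smaller than $q$. By Lemma \ref{converse}, $H$ is a minihyper.

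First we show that a line contains at most $\delta$ holes. If $U_i$ has $b$ vectors in the $2$-dimensional space of the line, then $\B(U_i)$ has $(b-1)/(q_i-1)\leq q+1$ points on it. As $b$ is a power of $q_i$ and $q_i<q$, this forces $b\leq q$. Summing over $i$ gives the bound.

Fix a hole $P$. By the theorem of Bose and Burton, applied in the quotient space at $P$, some subspace of codimension $m$ through $P$ contains no other hole. Let $Y$ be a hyperplane of this subspace that does not contain $P$. By Lemma \ref{projection}(i), the projection of $H$ from $Y$ is a sum of $\delta$ hyperplanes. Let them be given by linear forms $f_1,\ldots,f_\delta$ on $V$ that vanish on $Y$. Exactly one of these, say $f_1$, vanishes at $P$.

Choose linear forms $g_1,\ldots,g_{m-2}$ that vanish on $Y$ and $P$, such that $f_1,g_1,\ldots,g_{m-2}$ are independent. Let $T$ be the set of holes at which all $g_i$ vanish and $f_2\cdots f_\delta$ does not. Then $P\in T$, and $f_1$ vanishes on $T$. The points of $T$ project to points of multiplicity one on a line of $\PG(m,q)$, so $|T|\leq q+1$.

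Put $e=q-\delta$. Then $|T\setminus\{P\}|\leq2e$, and every line through $P$ contains at most $\delta-1<e$ points of $T\setminus\{P\}$. List these points so that those on the same line through $P$ are consecutive, and pair the $i$-th with the $(i+e)$-th whenever both exist. No pair is collinear with $P$, so $e$ hyperplanes that avoid $P$ suffice to cover $T\setminus\{P\}$. Let $F$ be the product of their linear forms, and consider
$$\Phi=F\,f_2\cdots f_\delta\prod_{i=1}^{m-2}\bigl(1-g_i^{q-1}\bigr).$$
This polynomial vanishes at $0$ and at the vectors of all holes other than $P$. It takes one and the same non-zero value at the $q-1$ non-zero vectors of $P$. So its sum over $D(H)$ is not zero.

On the other hand, $\Phi$ has degree $(m-1)(q-1)<m(q-1)$. Its sum over any $\F_q$-subspace of $V$ of vector dimension at least $m$ is therefore zero. Applying this to $V$ and to the members of $\mathcal S$, we find that its sum over $D(H)$ is zero. This contradiction shows that $\delta=0$.
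\end{proof}

\end{document}
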